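\documentclass[letterpaper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\law}{\stackrel{\mathcal{L}}{\to}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Sharp limit theorems for interacting reinforced walks]{Sharp Central Limit Theorems for Interacting Reinforced Approximations of Quasi-Stationary Distributions}
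\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Budhiraja, Fraiman and Waterbury approximate the quasi-stationary distribution of a finite Markov chain by $a(n)$ particles which interact through their joint occupation measure for $n$ steps. For step sizes $\gamma_k\sim\gamma_*/k$ they prove a central limit theorem when $a(n)=o(n)$ and $\gamma_*>1/L$, where $L$ is a spectral gap. We show that it holds as soon as $\gamma_*>1/(2L)$ and $a(n)=o(n^{2\gamma_*L_0-1}(\log n)^{-2m_0})$, with explicit $L_0\ge L$ and $m_0\geq 0$. These two conditions are also necessary, for every $\gamma_*$ if the spectrum is nonnegative and for all but countably many $\gamma_*$ in general. In particular, the nonstandard behavior anticipated for $a(n)\sim n$ does not occur when $\gamma_*>1/L$. The main step is a normal approximation around the mean-field recursion, with a polynomial rate that is uniform in the number of particles. It holds on general state spaces under a spectral assumption, and for all step sizes of order $k^{-\alpha}$, $0<\alpha\le1$. For the companion scheme with a growing population we weaken the step size condition and treat linear growth, where an explicit drift does appear.
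\end{abstract}

\maketitle

\section{Introduction}

A Markov chain that is eventually killed may appear to be in equilibrium for a long time before it dies. This equilibrium is described by a quasi-stationary distribution (QSD), which often has to be computed by simulation. The present work asks how many particles can be run in parallel in a reinforced simulation scheme before the bias left by the initial condition overtakes the Gaussian error. We work in the following setting.

Let $E$ be a measurable space, the set of states before absorption. Let $P$ be a sub-Markov kernel on $E$, with killing probability $q\doteq1-P1$. A probability measure $\theta_*$ is a QSD if $\theta_*P=\lambda\theta_*$ for some $\lambda\in(0,1)$. Write $\clb$ for the bounded measurable complex functions with the supremum norm. The following is assumed throughout.

\medskip
\noindent\textbf{Assumption A.} There are a QSD $\theta_*$ with eigenvalue $\lambda\in(0,1)$ and a real $\varphi\in\clb$ such that $P\varphi=\lambda\varphi$, $\inf\varphi>0$ and $\theta_*\varphi=1$. The $P$-invariant space $\clb_0\doteq\{f\in\clb:\theta_*f=0\}$ is nontrivial, and the spectrum $\Sigma$ of $P$ on $\clb_0$ does not contain $\lambda$.
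\medskip

By the Perron--Frobenius theorem, this holds for every irreducible matrix $P$ with at least two states and $q\not\equiv0$, periodic or not. We call this the \emph{finite case}. By the Krein--Rutman theorem it also holds for killed chains with a continuous positive transition density on a compact set, such as a Gaussian random walk killed on leaving a ball.

Simulation methods for $\theta_*$ differ in where they restart a killed particle. Fleming--Viot systems use the present positions of the other particles; see \cite{CT,JM} for error bounds that are uniform in time and \cite{LPR} for a central limit theorem (CLT). The method of Aldous, Flannery and Palacios \cite{AFP} uses the past of a single particle. In the finite case its CLT is due to Bena\"im and Cloez \cite{BC} and to Blanchet, Glynn and Zheng \cite{BGZ}. Almost sure convergence of this method has been extended to compact spaces \cite{BCP}, diffusions \cite{BCV}, noncompact spaces \cite{MV} and reducible chains \cite{BBG}. Fluctuations of the related balanced urns with infinitely many colors are studied in \cite{JMV}.

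Budhiraja, Fraiman and Waterbury \cite{BFW} combined the two methods by restarting a particle from the weighted past of the whole population. Their Algorithm I runs $a(n)$ particles for $n$ steps. Their Algorithm II lets the population grow like $n^\zeta$, with $0<\zeta<1$. In the finite case, for step sizes $\gamma_k\sim\gamma_*/k$, they prove a CLT for both under the conditions
\begin{equation}\label{eq:old}
a(n)=o(n),\qquad \gamma_*>L^{-1},
\end{equation}
where $L$ is defined in \eqref{eq:L} below. They leave open the regime $a(n)\sim n$, where they expect a drift in the limit, the exact relation between population and step size, and more general step sizes. We know of no later result that relaxes \eqref{eq:old}. We treat all three questions. Theorem \ref{thm:sharp} replaces \eqref{eq:old} by a sharp condition, Theorem \ref{thm:uniform} covers general state spaces and polynomial step sizes with no restriction on the population, and Theorem \ref{thm:two} deals with Algorithm II.

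The proofs in \cite{BFW} follow Fort \cite{Fort} and linearize near $\theta_*$. The remainder of order $1/n$ obtained in this way is what forces $a(n)=o(n)$. We compare Algorithm I with its own infinite-population limit, and we use a change of variables that linearizes the drift globally. The ingredients have precedents. The limiting differential equation is known to be a time change of a normalized linear flow \cite{BC,BGZ}. Dividing a spectral coordinate by a power of the Perron coordinate is familiar from urns and branching processes \cite{Janson}, correction by a solution of Poisson's equation is classical \cite{BMP}, and holomorphic functional calculus is applied to urns in \cite{JMV}. Here they are combined into one pathwise identity, Lemma \ref{lem:lin}, whose errors can be bounded uniformly in the size of the population.

\subsection{Description of the algorithms}

For a probability measure $\nu$ let $K[\nu](x,\cdot)\doteq P(x,\cdot)+q(x)\nu$. The step sizes are
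\[
\gamma_{k+1}\doteq\frac{\gamma_*}{(k+k_*)^\alpha}\quad(k\ge0),\qquad \gamma_0\doteq\gamma_1,\qquad \tau_n\doteq\sum_{k=1}^n\gamma_k,
\]
where $\alpha\in(0,1]$, $\gamma_*>0$, and $k_*$ is a positive integer such that $\gamma_1<1$. The choice in \cite{BFW} is $\alpha=1$ and $k_*=\lfloor\gamma_*\rfloor+1$.

Fix $x_0\in E$ and positive integers $N_0\le N_1\le\cdots$. The state at time $k$ consists of particles $X_k^i$, $1\le i\le N_{k+1}$, and a probability measure $\theta_k$. It is adapted to a filtration $\{\clf_k\}$ with $\clf_0$ trivial, and initially $X_0^i=x_0$ and $\theta_0=\delta_{x_0}$. Given $\clf_k$, the variables $X_{k+1}^i$, $i\le N_{k+1}$, are independent with laws $K[\theta_k](X_k^i,\cdot)$. We set
\begin{equation}\label{eq:alg}
\eta_k\doteq\frac1{N_k}\sum_{i=1}^{N_k}\delta_{X_k^i},\qquad
\theta_{k+1}\doteq(1-\gamma_{k+1})\theta_k+\gamma_{k+1}\eta_{k+1},\qquad
\sigma_k\doteq\sqrt{N_k/\gamma_k}.
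\end{equation}
Newcomers $X_{k+1}^i$, $N_{k+1}<i\le N_{k+2}$, may be placed in any $\clf_{k+1}$-measurable way.

\medskip
\noindent\textbf{Algorithm I.} Here $N_k=N$ for all $k$ and the filtration is the natural one. We write $\theta_k^N$ when $N$ has to be shown, and we put $\zeta\doteq0$. The estimator of \cite{BFW} is $\theta_n^{a(n)}$. The associated \emph{mean-field recursion} is deterministic and is given by
\begin{equation}\label{eq:mf}
\bar\eta_{k+1}\doteq\bar\eta_kK[\bar\theta_k],\qquad
\bar\theta_{k+1}\doteq(1-\gamma_{k+1})\bar\theta_k+\gamma_{k+1}\bar\eta_{k+1},\qquad
\bar\eta_0=\bar\theta_0=\delta_{x_0}.
\end{equation}

\noindent\textbf{Algorithm II.} Here $\alpha=1$, $N_{k+1}-N_k\le1$, and $N_k\sim a_*k^\zeta$ for some $a_*>0$ and $\zeta\in(0,1]$. We write $Y_i$ for the position at which particle $i$ enters. The second algorithm of \cite{BFW} is the case where $\zeta<1$, $a_*=1$, and a newcomer makes one $K[\theta_k]$-step from a chosen parent.

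\subsection{Statement of results}

Comparison of $1$ with $\varphi$ gives $\|P^k\|\le C\lambda^k$. Hence $G\doteq(I-P)^{-1}$ is bounded, and $\Sigma$ is a compact subset of $\{|z|\le\lambda\}\setminus\{\lambda\}$. Define
\begin{equation}\label{eq:L}
H(z)\doteq\frac{1-\lambda}{1-z}-1,\qquad L\doteq-\max_{z\in\Sigma}\re H(z).
\end{equation}
Then $L>0$, because $|1-z|>1-\lambda$ on $\Sigma$. Without an argument, $H$ denotes the operator $(1-\lambda)G-I$ on $\clb_0$. Our first result separates the random error from the bias. It needs no condition on $\gamma_*$.

\begin{theorem}\label{thm:rate}
Let $p\ge2$ and $0<\ell<L$. There is a $C<\infty$ such that in Algorithm I, for all $N,n\ge1$ and $\|f\|\le1$,
\[
\|\theta_n^Nf-\bar\theta_nf\|_{L^p}\le\frac{C}{\sqrt N}\big(\gamma_n^{1/2}+e^{-\ell\tau_n}\big),\qquad
|\bar\theta_nf-\theta_*f|\le Ce^{-\ell\tau_n}.
\]
In Algorithm II, $\|\theta_nf-\theta_*f\|_{L^p}\le C(\sigma_n^{-1}+e^{-\ell\tau_n})$.
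\end{theorem}

Since $p$ is arbitrary, the Borel--Cantelli lemma gives the same rates almost surely, up to a factor $n^\epsilon$, for each $f$ and along any sequence $N=a(n)$.

Let $\chi\doteq(1+\zeta)/(2\gamma_*)$ if $\alpha=1$, and $\chi\doteq0$ if $\alpha<1$. For real $f\in\clb_0$ and $T\in(0,\infty]$ put
\begin{equation}\label{eq:V}
U(f)\doteq\theta_*\big((Gf)^2-(PGf)^2\big),\qquad
V_T(f)\doteq\int_0^Te^{2\chi t}\,U(e^{tH}f)\,dt .
\end{equation}
For real $f\in\clb$ let $V(f)\doteq V_\infty(f-\theta_*f)$. If $L>\chi$ and $f$ is not $\theta_*$-a.e.\ constant, then $0<V(f)<\infty$; see Section \ref{sec:noise}.

\begin{theorem}\label{thm:uniform}
Consider Algorithm I with $\alpha<1$, or with $\alpha=1$ and $\gamma_*>(2L)^{-1}$. There is a $\beta>0$ such that, for every real $f\in\clb$ that is not $\theta_*$-a.e.\ constant and all $n\ge1$,
\[
\sup_{N\ge1}\,\sup_{t\in\RR}\Big|\PP\Big(\sqrt{N/\gamma_n}\,(\theta_n^Nf-\bar\theta_nf)\le t\Big)-\PP\big(\cln(0,V(f))\le t\big)\Big|\le C_f\,n^{-\beta}.
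\]
If $N=a(n)=O(\gamma_ne^{2\ell\tau_n})$ for some $\ell<L$, then also $\sigma_n(\theta_n^{a(n)}f-\theta_*f)\law\cln(0,V(f))$.
\end{theorem}

For $\alpha<1$ the last assertion allows $a(n)\le\exp(sn^{1-\alpha})$ with any $s<2\gamma_*L/(1-\alpha)$.

In the finite case we identify $V$ with its symmetric matrix. The Jordan decomposition of $H$ yields a number $L_0\ge L$ and an integer $m_0\ge0$ such that
\begin{equation}\label{eq:L0}
\sup\big\{|e^{tH}f(x_0)|:f\in\clb_0,\ \|f\|\le1\big\}\asymp t^{m_0}e^{-L_0t}\qquad\text{as }t\to\infty .
\end{equation}
One has $m_0=0$ if $P$ is diagonalizable. One has $L_0=L$ unless $x_0$ is a common zero of the generalized eigenvectors of all the eigenvalues that attain the maximum in \eqref{eq:L}. The next theorem is our main result.

\begin{theorem}\label{thm:sharp}
Consider Algorithm I in the finite case with $\alpha=1$. Let $\{a(n)\}$ be any sequence of positive integers, and let $S_n\doteq\sqrt{a(n)/\gamma_n}\,(\theta_n^{a(n)}-\theta_*)$.
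\begin{enumerate}[(a)]
\item We have $S_n\law\cln(0,V)$ provided that
\begin{equation}\label{eq:new}
\gamma_*>(2L)^{-1}\qquad\text{and}\qquad a(n)=o\big(n^{2\gamma_*L_0-1}(\log n)^{-2m_0}\big).
\end{equation}
\item Suppose that the eigenvalues of $P$ are real and nonnegative, or that $\gamma_1\le(1-\lambda)^2/4$, or that $\gamma_*$ lies outside a countable set depending only on $P$. If $S_n$ converges in distribution to a centered Gaussian law, then \eqref{eq:new} holds.
\item Suppose that $\gamma_*>(2L)^{-1}$ and that the maximum in \eqref{eq:L} is attained only at a real, algebraically simple eigenvalue $\mu$. Let $\nu_1,\varphi_1$ be its left and right eigenvectors, with $\nu_1\varphi_1=1$. If $a(n)\sim a_*n^{2\gamma_*L-1}$ with $a_*>0$, then
\[
S_n\law\cln\Big(\sqrt{a_*/\gamma_*}\;\Phi(\mu)\,\varphi_1(x_0)\,\big(\nu_1-\nu_1(E)\theta_*\big),\ V\Big).
\]
Here $\Phi$ is the function in Lemma \ref{lem:Phi}, and $\Phi(\mu)\ne0$ in each of the three cases of (b).
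\end{enumerate}
\end{theorem}

Our last result concerns the growing population.

\begin{theorem}\label{thm:two}
Consider Algorithm II with $\gamma_*>(1+\zeta)/(2L)$. Let $f\in\clb$ be real and not $\theta_*$-a.e.\ constant.
\begin{enumerate}[(a)]
\item If $\zeta<1$, then $\sigma_n(\theta_nf-\theta_*f)\law\cln(0,V(f))$.
\item Let $\zeta=1$, and suppose there is a probability measure $\nu$ such that $j^{-1}\sum_{i\le j}g(Y_i)\to\nu g$ in probability for each $g\in\clb$. Then
\[
\sigma_n(\theta_nf-\theta_*f)\law\cln\Big(-\sqrt{a_*\gamma_*}\;\nu PG(I+\gamma_*H)^{-1}(f-\theta_*f),\ V(f)\Big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The constants agree with those of \cite{BFW}. The vector field used there is $h(\nu)=\nu G/(\nu G1)-\nu$. Its derivative at $\theta_*$, in a direction $v$ of mass zero, acts on $\clb_0$ as $vH$. Thus our $L$ is the largest admissible value of their $L$. Since $K[\theta_*]=P$ on $\clb_0$, the function $Gf$ solves Poisson's equation for $f\in\clb_0$, and $U$ is the quadratic form of their matrix $U_*$. Finally, \eqref{eq:V} is the integral form of their Lyapunov equation $U_*+\nabla h(\theta_*)V+V\nabla h(\theta_*)^T+(1+\zeta)\gamma_*^{-1}V=0$. So Theorems \ref{thm:sharp}(a) and \ref{thm:two}(a) contain \cite[Theorems 1.2 and 1.4]{BFW}.
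\end{remark}

\begin{remark}
If $\gamma_*>L^{-1}$, then \eqref{eq:new} allows $a(n)\sim n$ and the limit is centered. The drift anticipated in \cite[Remark 1.2]{BFW} is therefore absent from Algorithm I in this range, and Theorem \ref{thm:sharp}(c) finds it at population size $n^{2\gamma_*L-1}$. Also, many particles need no larger $\gamma_*$ than the single particle of \cite{BC}. For example, the matrix $P=\left(\begin{smallmatrix}0.5&0.3\\0.3&0.4\end{smallmatrix}\right)$ from \cite[Section 7]{BFW} has positive eigenvalues, $m_0=0$ and $L_0=L=0.712\ldots$. For $\gamma_*=3$ the CLT holds exactly when $a(n)=o(n^{3.27\ldots})$. For $\gamma_*=1$, which \eqref{eq:old} excludes, it holds exactly when $a(n)=o(n^{0.42\ldots})$.
\end{remark}

\begin{remark}
In Algorithm II a drift does occur at linear growth, and it records how newcomers are placed. It vanishes for all $f$ if and only if $\nu P$ is a multiple of $\theta_*$. In the finite case the condition on $\gamma_*$ in Theorem \ref{thm:two} is exactly the condition that $V$ be finite, by \eqref{eq:diverge}.
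\end{remark}

\begin{remark}
We do not know whether the exceptional set in Theorem \ref{thm:sharp}(b) can be nonempty. We have not optimized $\beta$ in Theorem \ref{thm:uniform}. For $\alpha=1$ and $\gamma_*\le(2L)^{-1}$ we obtain error bounds, but we do not identify a limit law.
\end{remark}

\subsection{Notation}

We write $\|\cdot\|_p$ for the $L^p(\PP)$ norm. For a random signed measure $v$ of mass zero,
\[
\|v\|_p\doteq\sup\{\|vf\|_p:f\in\clb_0,\ \|f\|\le1\},
\]
so that $\|vf\|_p\le2\|f\|\,\|v\|_p$ for all $f\in\clb$. The subscript is dropped if $v$ is deterministic. The constants $C<\infty$ and $c,\beta>0$ may change from line to line. They never depend on time indices, on the spectral variable $z$, or on the population $N$ of Algorithm I. Powers of $k$ are read as $1$ when $k=0$. We put $r\doteq(1+\lambda)/2$, and we often use $0\le\gamma_k-\gamma_{k+1}\le C\gamma_{k+1}^2$. For martingale differences $Z_k$ and $p\ge2$, the inequalities of Burkholder and Minkowski give
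\begin{equation}\label{eq:burk}
\Big\|\sum_kZ_k\Big\|_p^2\le C\sum_k\|Z_k\|_p^2 .
\end{equation}

\subsection{Decomposition and linearization}

Let $\eta_k^+$ be the empirical measure of $X_k^i$, $i\le N_{k+1}$, and define
\begin{gather*}
c_k\doteq\eta_kq\in[0,1],\qquad \varepsilon_k\doteq1-N_k/N_{k+1},\\
\xi_{k+1}\doteq\eta_{k+1}-\eta_k^+K[\theta_k],\qquad
\rho_k\doteq(\eta_k^+-\eta_k)K[\theta_k].
\end{gather*}
Then
\begin{equation}\label{eq:eta}
\eta_{k+1}=\eta_kP+c_k\theta_k+\rho_k+\xi_{k+1}.
\end{equation}
Given $\clf_k$, the variable $\xi_{k+1}f$ is an average of $N_{k+1}$ independent centered terms. Therefore
\begin{equation}\label{eq:noise}
|\xi_{k+1}f|\le2\|f\|,\qquad\|\xi_{k+1}\|_p\le CN_{k+1}^{-1/2},\qquad|\rho_kf|\le2\varepsilon_k\|f\|.
\end{equation}
In Algorithm I we have $\varepsilon_k=0$, and in Algorithm II we have $\varepsilon_k\le1/N_{k+1}$.

The only nonlinearity in \eqref{eq:alg} and \eqref{eq:eta} is the scalar $c_k$. Replacing $P$ by a complex number $z$ with $|z|\le r$, and allowing arbitrary complex inputs $\sfb_k,\se_{k+1}$, leads to the system
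\begin{equation}\label{eq:scalar}
\su_{k+1}=z\su_k+c_k\sv_k+\sfb_k+\se_{k+1},\qquad
\sv_{k+1}=(1-\gamma_{k+1})\sv_k+\gamma_{k+1}\su_{k+1}.
\end{equation}
With $\kappa\doteq(1-\lambda)/(1-z)$, put
\begin{equation}\label{eq:W}
\sw_k\doteq\sv_k+\frac{\gamma_kz}{1-z}\,\su_k,\qquad
s_k\doteq\theta_k\varphi+\frac{\gamma_k\lambda}{1-\lambda}\,\eta_k\varphi,\qquad
W_k\doteq s_k^{-\kappa}\sw_k .
\end{equation}
Note that $\inf\varphi\le s_k\le\|\varphi\|/(1-\lambda)$, so that $|W_k|\asymp|\sw_k|$. The factor $s_k^{-\kappa}$ removes $c_k$ from the drift.

\begin{lemma}\label{lem:lin}
For every solution of \eqref{eq:scalar} and $0\le j\le n$,
\begin{equation}\label{eq:lin}
W_n=e^{(\tau_n-\tau_j)H(z)}W_j+\frac1{1-z}\sum_{k=j}^{n-1}\gamma_{k+1}e^{(\tau_n-\tau_{k+1})H(z)}\big(s_k^{-\kappa}\sfb_k+m_{k+1}+R_{k+1}\big),
\end{equation}
where $m_{k+1}\doteq s_k^{-\kappa}\se_{k+1}-s_k^{-1}W_k\,\xi_{k+1}\varphi$ and
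\[
|R_{k+1}|\le C\gamma_k\big(|\su_k|+|\sfb_k|+|\se_{k+1}|\big)+C(\gamma_k+\varepsilon_k)|W_k|.
\]
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_{k+1}$. Since $\sw_{k+1}=(1-\gamma)\sv_k+\gamma\su_{k+1}/(1-z)$, we have
\begin{equation}\label{eq:w}
\begin{aligned}
\sw_{k+1}&=\sw_k+\gamma\Big(\frac{c_k}{1-z}-1\Big)\sv_k+\frac{(\gamma-\gamma_k)z}{1-z}\,\su_k+\gamma\,\frac{\sfb_k+\se_{k+1}}{1-z}\\
&=\Big(1+\gamma\Big(\frac{c_k}{1-z}-1\Big)\Big)\sw_k+\gamma\,\frac{\sfb_k+\se_{k+1}}{1-z}+O(\gamma^2|\su_k|).
\end{aligned}
\end{equation}
The pair $(\eta_k\varphi,\theta_k\varphi)$ solves \eqref{eq:scalar} with $z=\lambda$ and inputs $\rho_k\varphi$, $\xi_{k+1}\varphi$. Applying \eqref{eq:w} to it gives
\[
\frac{s_{k+1}}{s_k}=1+\gamma\Big(\frac{c_k}{1-\lambda}-1\Big)+\frac{\gamma\,\xi_{k+1}\varphi}{(1-\lambda)s_k}+O(\gamma^2+\gamma\varepsilon_k).
\]
This ratio is $1+O(\gamma)$ and lies in a fixed compact subset of $(0,\infty)$. By Taylor's formula,
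\[
\Big(\frac{s_{k+1}}{s_k}\Big)^{-\kappa}=1-\gamma\Big(\frac{c_k}{1-z}-\kappa\Big)-\frac{\gamma\,\xi_{k+1}\varphi}{(1-z)s_k}+O(\gamma^2+\gamma\varepsilon_k).
\]
Multiply this by $s_k^{-\kappa}$ and by \eqref{eq:w}. The first order terms containing $c_k$ cancel, and what is left of the drift is the factor $1+\gamma(\kappa-1)=e^{\gamma H(z)}+O(\gamma^2)$. This is \eqref{eq:lin} for one step, and iteration completes the proof.
\end{proof}

\subsection{Organization}

Section \ref{sec:conv} proves Theorem \ref{thm:rate}. Section \ref{sec:noise} gives a normal approximation for the leading martingale, from which Section \ref{sec:clt} derives Theorems \ref{thm:uniform} and \ref{thm:two}. Section \ref{sec:sharp} finds the exact order of the bias and proves Theorem \ref{thm:sharp}. Two elementary lemmas are in the appendix.

\section{Convergence of the Algorithms}\label{sec:conv}

This section proves Theorem \ref{thm:rate}. We first obtain a stability estimate for a linear system, and then apply it three times.

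\subsection{A stability estimate}

Since $\theta_*$ vanishes on $\clb_0$, the relations
\begin{equation}\label{eq:sys}
u_{k+1}=u_kP+c_kv_k+b_k+\xi_{k+1},\qquad v_{k+1}=(1-\gamma_{k+1})v_k+\gamma_{k+1}u_{k+1},\qquad u_0=v_0
\end{equation}
hold on $\clb_0$ in each of the following cases.
\begin{itemize}
\item[(M)] The mean-field recursion, with $u_k=\bar\eta_k-\theta_*$, $v_k=\bar\theta_k-\theta_*$ and $b_k=0$. Here $c_k$ and $s_k$ are computed from $(\bar\eta_k,\bar\theta_k)$, and we set $\xi_k=0$, $\varepsilon_k=0$ and $N_k=\sigma_k=\infty$. Lemma \ref{lem:lin} applies unchanged.
\item[(I)] Algorithm I, with $u_k=\eta_k-\bar\eta_k$, $v_k=\theta_k-\bar\theta_k$ and $b_k=(u_kq)(\bar\theta_k-\theta_*)$.
\item[(II)] Algorithm II, with $u_k=\eta_k-\theta_*$, $v_k=\theta_k-\theta_*$ and $b_k=\rho_k$.
\end{itemize}
Iterating the first relation in \eqref{eq:sys} gives
\begin{equation}\label{eq:u}
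\|u_n\|_p\le C\lambda^n\|u_0\|+C\sum_{k<n}\lambda^{n-k}\big(\|v_k\|_p+\|b_k\|_p+N_k^{-1/2}\big).
\end{equation}

Fix $\ell_1\in(0,L)$. The open set $\{|z|<r,\ \re H(z)<-\ell_1\}$ contains $\Sigma$. Choose a cycle $\Gamma$ that surrounds $\Sigma$ in this set. For $f\in\clb_0$ with $\|f\|\le1$, the functions $f_z\doteq(z-P)^{-1}f\in\clb_0$ are bounded uniformly in $z\in\Gamma$. For $F$ holomorphic on $\{|z|<r\}$,
\begin{equation}\label{eq:cauchy}
F(P)f=\frac1{2\pi i}\oint_\Gamma F(z)f_z\,dz .
\end{equation}
In particular $\|e^{tH}\|\le Ce^{-\ell_1t}$ for $t\ge0$. Let $(\su_k(z),\sv_k(z))$ solve \eqref{eq:scalar} with
\[
\su_0=\sv_0=v_0f_z,\qquad\sfb_k=b_kf_z,\qquad\se_k=\xi_kf_z,
\]
and define $W_k(z)$ by \eqref{eq:W}. Then $\{m_k\}$ is a martingale difference sequence. Induction on $k$, carried out for all polynomials $F$ at once, shows that
\begin{equation}\label{eq:rep}
u_kF(P)f=\frac1{2\pi i}\oint_\Gamma F(z)\su_k(z)\,dz,\qquad
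v_kF(P)f=\frac1{2\pi i}\oint_\Gamma F(z)\sv_k(z)\,dz .
\end{equation}

\begin{proposition}\label{prop:stab}
Let $p\ge2$ and $0\le\ell<\ell_1$, and set
\[
B_n\doteq\|v_0\|+\max_{k<n}e^{\ell\tau_k}\big(\sigma_k^{-1}+\gamma_k^{1/2}\|b_k\|_p\big)+\sum_{k<n}\gamma_ke^{\ell\tau_k}\|b_k\|_p .
\]
In each of the three cases, uniformly in $z\in\Gamma$ and in $f$,
\[
\|v_n\|_p+\|W_n(z)\|_p+\gamma_n^{1/2}\|\su_n(z)\|_p\le Ce^{-\ell\tau_n}B_n .
\]
\end{proposition}

\begin{proof}
Put $A_n\doteq\max_{k\le n}e^{\ell\tau_k}(\|W_k\|_p+\gamma_k^{1/2}\|\su_k\|_p)$, which is finite, and $\delta_k\doteq\gamma_k^{1/2}+\varepsilon_k$. By Lemma \ref{lem:lin} and \eqref{eq:noise}, for $k<n$,
\[
e^{\ell\tau_k}\big(\gamma_k^{1/2}\|m_{k+1}\|_p+\|R_{k+1}\|_p\big)\le CB_n+C\delta_kA_k .
\]
Take $j=0$ in \eqref{eq:lin}. Apply \eqref{eq:burk} to the sum containing $m_{k+1}$ and the triangle inequality to the other terms. Since $|e^{tH(z)}|\le e^{-\ell_1t}$, Lemma \ref{lem:sums}(a) with $\delta=\ell_1-\ell$ yields
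\[
e^{\ell\tau_n}\|W_n\|_p\le CB_n+C\max_{k<n}\delta_kA_k .
\]
Next, $|\sv_k|\le C|W_k|+C\gamma_k|\su_k|$. The first equation in \eqref{eq:scalar} therefore gives, for $n\ge1$,
\[
e^{\ell\tau_n}\gamma_n^{1/2}\|\su_n\|_p\le(r+C\delta_{n-1})A_{n-1}+CB_n .
\]
Since $A_0\le CB_0$ and $A_n,B_n$ are nondecreasing, it follows that
$A_n\le rA_n+CB_n+C\max_{k<n}\delta_kA_k$.
As $r<1$ and $\delta_k\to0$, Lemma \ref{lem:absorb} gives $A_n\le CB_n$. This also bounds $\|\sv_n(z)\|_p$, and \eqref{eq:rep} with $F=1$ then bounds $\|v_n\|_p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}

In case (M) we have $B_n\le2$. Since $\gamma_k\to0$, we also have $\lambda^{n-k}e^{\ell(\tau_n-\tau_k)}\le Cr^{n-k}$. So Proposition \ref{prop:stab} and \eqref{eq:u} give
\begin{equation}\label{eq:mfrate}
\|\bar\theta_n-\theta_*\|+\|\bar\eta_n-\theta_*\|\le Ce^{-\ell\tau_n}\qquad\text{for every }\ell\in(0,L) .
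\end{equation}

Consider case (I), and let $A_n\doteq\max_{k\le n}\|u_k\|_p$. By \eqref{eq:mfrate}, $\|b_k\|_p\le Ce^{-\ell_1\tau_k}A_k$. Proposition \ref{prop:stab} with $\ell=0$, together with \eqref{eq:u} and Lemma \ref{lem:sums}(a), shows that
\[
A_n\le CN^{-1/2}+C\max_{k<n}e^{-\ell_1\tau_k/2}A_k .
\]
By Lemma \ref{lem:absorb},
\begin{equation}\label{eq:bI}
\|\eta_k-\bar\eta_k\|_p\le CN^{-1/2},\qquad\|b_k\|_p\le CN^{-1/2}e^{-\ell_1\tau_k}.
\end{equation}
For $0<\ell<\ell_1$, parts (a) and (b) of Lemma \ref{lem:sums} now give $B_n\le C(\sigma_0^{-1}+e^{\ell\tau_n}\sigma_n^{-1})$.

In case (II) we have $\|b_k\|_p\le2\varepsilon_k\le2N_k^{-1/2}$. Increasing $\ell$ slightly, we may assume that $\ell\gamma_*\ne1$. Parts (b) and (d) of Lemma \ref{lem:sums} give $B_n\le C(1+e^{\ell\tau_n}\sigma_n^{-1}+n^{\ell\gamma_*-1})$. The last term is at most a constant times the second, because $\sigma_n\le Cn$.

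Thus, in both (I) and (II), for $0<\ell<\ell_1$,
\begin{equation}\label{eq:mom}
\|v_n\|_p+\|W_n(z)\|_p+\gamma_n^{1/2}\|\su_n(z)\|_p\le C\big(\sigma_n^{-1}+\sigma_0^{-1}e^{-\ell\tau_n}\big).
\end{equation}
Since $\ell_1<L$ is arbitrary, the theorem follows from \eqref{eq:mfrate} and \eqref{eq:mom}. \qed

\medskip
We record two consequences. In both algorithms,
\begin{equation}\label{eq:poly}
\|\theta_k-\theta_*\|_p+\|s_k-1\|_p\le Ck^{-\beta}.
\end{equation}
In Algorithm II, \eqref{eq:u} gives in addition
\begin{equation}\label{eq:polyII}
\|\eta_k-\theta_*\|_p+\|\eta_k^+-\theta_*\|_p\le Ck^{-\beta}.
\end{equation}

\section{Analysis of the Noise Terms}\label{sec:noise}

In this section we study the martingale that carries the fluctuations. Fix a real $f\in\clb_0$ that is not $\theta_*$-a.e.\ zero. Constants may depend on $f$ and on the parameter $T$ below, but $\beta$ does not depend on $f$.

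From $(Pg)^2\le P(g^2)$ we get $U(f)\ge(1-\lambda)\theta_*((Gf)^2)$. If $Gf$ vanished $\theta_*$-a.e., so would $PGf$ and $f=Gf-PGf$. Hence $U(f)>0$, and $V_T(f)>0$ for all $T$. The bound $\|e^{tH}\|\le Ce^{-\ell_1t}$ shows that $V_\infty(f)<\infty$ when $L>\chi$.

For each $\ell>\chi$ we have
\begin{equation}\label{eq:sigma}
\sigma_n/\sigma_k\le Ce^{\ell(\tau_n-\tau_k)},\qquad0\le k\le n .
\end{equation}
Indeed, $\sigma_k\asymp\sigma_0e^{\chi\tau_k}$ if $\alpha=1$, and $\log(\sigma_{k+1}/\sigma_k)=o(\gamma_{k+1})$ if $\alpha<1$.

For $T\in(0,\infty]$, let $j=j(n,T)$ be the least nonnegative integer with $\tau_n-\tau_j\le T$, and define
\[
g_{k,n}\doteq Ge^{(\tau_n-\tau_k)H}f,\qquad M_n^T(f)\doteq\sigma_n\sum_{k=j+1}^n\gamma_k\,\xi_kg_{k,n}.
\]
We use the inequality of Heyde and Brown \cite{HB}, in the form of \cite[Theorem 1]{Haeusler}: for real martingale differences $Z_k$, with an absolute constant $C$,
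\begin{equation}\label{eq:HB}
\sup_t\Big|\PP\Big(\sum_kZ_k\le t\Big)-\PP(\cln(0,1)\le t)\Big|
\le C\Big(\sum_k\EE Z_k^4+\Big\|\sum_k\EE[Z_k^2|\clf_{k-1}]-1\Big\|_2^2\Big)^{1/5}.
\end{equation}

\begin{proposition}\label{prop:mart}
Suppose either that $T=\infty$ and $L>\chi$, or that $T<\infty$ and we are in the finite case of Algorithm I. Then
\[
\EE\sup_t\big|\PP(M_n^T(f)\le t\,|\,\clf_j)-\PP(\cln(0,V_T(f))\le t)\big|
\]
tends to zero. In Algorithm I it is at most $Cn^{-\beta}$.
\end{proposition}

\begin{proof}
We may take $n$ large. Put $h_k\doteq(\sigma_n/\sigma_k)g_{k,n}$. By \eqref{eq:sigma}, under either hypothesis there is a $\delta>0$ such that
\[
\|h_k\|\le C\omega_k\quad\text{for }j\le k\le n,\qquad\text{where }\omega_k\doteq e^{-\delta(\tau_n-\tau_k)}.
\]
The increments of $M_n^T(f)$ are $Z_k=(N_k\gamma_k)^{1/2}\xi_kh_k$. By \eqref{eq:noise} and Lemma \ref{lem:sums}(c),
\[
\sum_k\EE Z_k^4\le C\sum_k\gamma_k^2\omega_k\le Cn^{-\beta}.
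\]
With $F_\theta(g)\doteq K[\theta](g^2)-(K[\theta]g)^2$, conditional independence gives
\begin{equation}\label{eq:bracket}
\sum_{k=j+1}^n\EE[Z_k^2|\clf_{k-1}]=\sum_{k=j}^{n-1}\gamma_{k+1}\,\eta_k^+F_{\theta_k}(h_{k+1}).
\end{equation}
We compare this with $V_T(f)$ in three steps. Write $\Theta_k\doteq\theta_k-\theta_*$ and $\Theta_{-1}\doteq\Theta_0$.

First, $\|F_{\theta_k}(g)-F_{\theta_*}(g)\|\le|\Theta_k(g^2)|+2\|g\|\,|\Theta_kg|$. By \eqref{eq:poly} and Lemma \ref{lem:sums}(c), replacing $F_{\theta_k}$ by $F_{\theta_*}$ in \eqref{eq:bracket} costs $O(n^{-\beta})$ in $L^2$.

Second, replacing $\eta_k^+$ by $\theta_*$ also costs $O(n^{-\beta})$ in $L^2$. In Algorithm II this follows from \eqref{eq:polyII}. In Algorithm I we use the identity $\gamma_k(\eta_k-\theta_*)=\Theta_k-(1-\gamma_k)\Theta_{k-1}$. With $J_k\doteq(\gamma_{k+1}/\gamma_k)F_{\theta_*}(h_{k+1})$, summation by parts writes the error as
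\[
\Theta_{n-1}J_{n-1}-(1-\gamma_j)\Theta_{j-1}J_j+\sum_{k=j}^{n-2}\Theta_k\big(J_k-(1-\gamma_{k+1})J_{k+1}\big).
\]
We have $\|J_k\|\le C\omega_k$. Since $h_{k+1}=(\gamma_{k+1}/\gamma_k)^{1/2}e^{-\gamma_{k+1}H}h_k$, we also have $\|J_{k+1}-J_k\|\le C\gamma_k\omega_k$. The claim follows from \eqref{eq:poly} and Lemma \ref{lem:sums}(b),(c).

Third, $\theta_*F_{\theta_*}(Gg)=U(g)$ for real $g\in\clb_0$, so we are left with
\[
\sum_{k=j+1}^n\gamma_k(\sigma_n/\sigma_k)^2\,U\big(e^{(\tau_n-\tau_k)H}f\big).
\]
The indices with $\tau_n-\tau_k>\frac12\gamma_*\log n$ contribute $O(n^{-\beta})$, and so does the corresponding part of the integral in \eqref{eq:V}. The other indices satisfy $k\ge c\sqrt n$, and also $n-k\le Cn^\alpha\log n$ if $\alpha<1$. Uniformly over them,
\[
\gamma_k=O(n^{-\beta}),\qquad(\sigma_n/\sigma_k)^2=e^{2\chi(\tau_n-\tau_k)}(1+o(1)),
\]
and in Algorithm I the $o(1)$ is $O(n^{-\beta})$. Up to this error they form a Riemann sum for $e^{2\chi t}U(e^{tH}f)$, whose derivative is integrable on $[0,T)$.

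Thus \eqref{eq:bracket} converges to $V_T(f)$ in $L^2$, at rate $n^{-\beta}$ in Algorithm I. The $\sigma$-field $\clf_j$ is trivial or finite. Apply \eqref{eq:HB} to $Z_k/\sqrt{V_T(f)}$ on each of its atoms, and average using Jensen's inequality.
\end{proof}

\section{Central Limit Theorems for Algorithms I and II}\label{sec:clt}

Throughout this section $L>\chi$, and $f$ is as in Section \ref{sec:noise} with $\|f\|\le1$. Centering and scaling reduce Theorems \ref{thm:uniform} and \ref{thm:two} to this situation.

\subsection{Analysis of the discrepancy}

Define $D_n\doteq\sigma_n\sum_{k=1}^n\gamma_k\,b_{k-1}g_{k,n}$.

\begin{proposition}\label{prop:disc}
In cases (I) and (II),
\[
\|\sigma_nv_nf-M_n^\infty(f)-D_n\|_2\le Cn^{-\beta}.
\]
If $\zeta<1$, which includes case (I), then $\|D_n\|_2\le Cn^{-\beta}$.
\end{proposition}

\begin{proof}
Fix $\chi<\ell<\ell_1<L$ and put $\omega_k\doteq e^{-(\ell_1-\ell)(\tau_n-\tau_k)}$. By \eqref{eq:sigma} and \eqref{eq:mom}, for $z\in\Gamma$ and $k\le n$,
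\[
\sigma_n\big|e^{(\tau_n-\tau_k)H(z)}\big|\le C\sigma_k\omega_k,\qquad
\|W_k\|_4+\gamma_k^{1/2}\|\su_k\|_4\le C\sigma_k^{-1}.
\]
Also $\|s_k^{\pm\kappa}-1\|_4\le Ck^{-\beta}$ by \eqref{eq:poly}, and $\|\sfb_k\|_4+\|\se_{k+1}\|_4\le CN_k^{-1/2}$. H\"older's inequality and the relation $\sigma_k\gamma_k^{1/2}=N_k^{1/2}$ then give
\[
\sigma_k\Big(\|\sv_k-W_k\|_2+\gamma_k^{1/2}\|m_{k+1}-\se_{k+1}\|_2+\|R_{k+1}\|_2\Big)\le Ck^{-\beta}.
\]
Multiply \eqref{eq:lin}, with $j=0$, by $\sigma_n$. By \eqref{eq:burk} and Lemma \ref{lem:sums}(c), we may replace $W_n$ by $\sv_n$, replace $m_{k+1}$ by $\se_{k+1}$, and drop $R_{k+1}$, all at a cost $O(n^{-\beta})$ in $L^2$. The initial term is zero in case (I) and is $O(\omega_0)=O(n^{-\beta})$ in case (II).

To handle $\sfb_k$, define for $s\ge0$
\[
Q_n(s)\doteq\sigma_n\sum_{k<n}\gamma_ke^{-\ell_1(\tau_n-\tau_k)}k^{-s}\|b_k\|_4 .
\]
Replacing $s_k^{-\kappa}\sfb_k$ by $\sfb_k$ costs at most $CQ_n(s)$ for some $s>0$, and $\|D_n\|_2\le CQ_n(0)$. In case (I), \eqref{eq:bI} and \eqref{eq:sigma} give $Q_n(s)\le C(1+\tau_n)\omega_0$. In case (II), $\|b_k\|_4\le2\varepsilon_k$, and Lemma \ref{lem:sums}(d) gives
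\begin{equation}\label{eq:QII}
\sigma_n\sum_{k<n}\gamma_ke^{-\ell_1(\tau_n-\tau_k)}k^{-s}\varepsilon_k\le Cn^{(1+\zeta)/2}\big(n^{-\ell_1\gamma_*}+n^{-1-s}\big)\log(n+1).
\end{equation}
So $Q_n(s)=O(n^{-\beta})$ unless $\zeta=1$ and $s=0$. We have shown that, uniformly on $\Gamma$,
\[
\sigma_n\Big\|\sv_n(z)-\sum_{k=1}^n\gamma_k\frac{e^{(\tau_n-\tau_k)H(z)}}{1-z}(\xi_k+b_{k-1})f_z\Big\|_2\le Cn^{-\beta}.
\]
Integrating over $\Gamma$ and using \eqref{eq:cauchy} and \eqref{eq:rep} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:uniform}}

The hypothesis says that $L>\chi$. By Proposition \ref{prop:disc} and Chebyshev's inequality,
\[
\sup_N\PP\big(|\sigma_nv_nf-M_n^\infty(f)|>n^{-\beta/2}\big)\le Cn^{-\beta}.
\]
Since $\cln(0,V(f))$ has a bounded density, the first assertion follows from Proposition \ref{prop:mart} with $T=\infty$. For the second, take $\ell_1\in(\max(\ell,0),L)$. Then \eqref{eq:mfrate} gives $\sigma_n\|\bar\theta_n-\theta_*\|\le Ce^{-(\ell_1-\ell)\tau_n}\to0$. \qed

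\subsection{Proof of Theorem \ref{thm:two}}

Part (a) follows from Propositions \ref{prop:mart} and \ref{prop:disc}. For (b) it remains to find the limit of $D_n$. Here $\gamma_*L>1$, and we take $\ell_1$ with $\ell_1\gamma_*>1$.

Let $k(i)$ be the time at which particle $i>N_0$ enters, so that $N_{k(i)}=i-1$ and $N_{k(i)+1}=i$. The measure $\rho_k$ vanishes at all other times. For $k=k(i)$ and $g\in\clb_0$ we have $\varepsilon_k=1/i$ and
\[
\rho_kg=\frac1i\Big(Pg(Y_i)-\eta_kPg+\big(q(Y_i)-c_k\big)\theta_kg\Big).
\]
By \eqref{eq:poly}, \eqref{eq:polyII} and \eqref{eq:QII} with $s>0$, the last two terms contribute $o(1)$ to $D_n$ in $L^2$. Writing $J=N_n$, we are left with
\[
\sigma_n\sum_{i=N_0+1}^{J}\frac{\gamma_{k(i)+1}}{i}\,\big(PGe^{(\tau_n-\tau_{k(i)+1})H}f\big)(Y_i).
\]
Now $k(i)\sim i/a_*$ and $\sigma_n\sim J/\sqrt{a_*\gamma_*}$. Hence the terms with $i\le\epsilon J$ sum to at most $C\epsilon^{\ell_1\gamma_*-1}$ in absolute value. For fixed $\epsilon$, the others sum to
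\[
\frac{\sqrt{a_*\gamma_*}}{J}\sum_{\epsilon J<i\le J}\Psi_{i/J}(Y_i)+o(1),\qquad\Psi_t\doteq t^{-2}PGe^{-\gamma_*(\log t)H}f .
\]
The map $t\mapsto\Psi_t$ is norm continuous on $[\epsilon,1]$, so it is a uniform limit of step functions. By the hypothesis on $\{Y_i\}$, the last expression therefore converges in probability to $\sqrt{a_*\gamma_*}\int_\epsilon^1\nu\Psi_t\,dt$. Finally, let $\epsilon\to0$ and use
\[
\int_0^1t^{-2}e^{-\gamma_*(\log t)H}\,dt=\int_0^\infty e^{s(I+\gamma_*H)}\,ds=-(I+\gamma_*H)^{-1}.
\]
This gives the stated mean. \qed

\section{The Sharp Threshold for Algorithm I}\label{sec:sharp}

In this section we consider Algorithm I in the finite case with $\alpha=1$. We first determine the exact order of the bias, and then show that small values of $\gamma_*$ destroy tightness.

\subsection{Analysis of the bias}

Let $(\su_k,\sv_k)$ solve \eqref{eq:scalar} with $c_k=\bar\eta_kq$, zero inputs and $\su_0=\sv_0=1$. Then $p_n(z)\doteq\sv_n$ is a polynomial in $z$, and induction in \eqref{eq:mf} gives $\bar\theta_n=\delta_{x_0}p_n(P)$. With $\Phi_n(z)\doteq n^{-\gamma_*H(z)}p_n(z)$, this reads
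\begin{equation}\label{eq:bias}
(\bar\theta_n-\theta_*)f=\big(e^{\gamma_*(\log n)H}\Phi_n(P)f\big)(x_0),\qquad f\in\clb_0 .
\end{equation}

\begin{lemma}\label{lem:Phi}
The functions $\Phi_n$ converge uniformly on $\{|z|\le r\}$ to a function $\Phi$. We have $\Phi>0$ on $[0,\lambda]$. If $\gamma_1\le(1-\lambda)^2/4$, then $\Phi$ has no zero in $\{|z|\le\lambda\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:mfrate}, for some $\beta\in(0,1]$,
\begin{equation}\label{eq:c}
|c_k-(1-\lambda)|\le Ck^{-\beta}.
\end{equation}
Put $\tilde\su_k\doteq k^{-\gamma_*H(z)}\su_k$ and $\tilde\sw_k\doteq k^{-\gamma_*H(z)}\sw_k$. From \eqref{eq:w} and \eqref{eq:scalar}, for $k\ge1$,
\begin{equation}\label{eq:tilde}
|\tilde\sw_{k+1}-\tilde\sw_k|\le Ck^{-1-\beta}\big(|\tilde\sw_k|+|\tilde\su_k|\big),\qquad
|\tilde\su_{k+1}|\le(r+C/k)|\tilde\su_k|+C|\tilde\sw_k| .
\end{equation}
The second inequality gives $|\tilde\su_k|\le C+C\max_{i\le k}|\tilde\sw_i|$. Inserting this in the first and using Gr\"onwall's lemma shows that both sequences are uniformly bounded. Hence $\tilde\sw_n$ converges uniformly, and so does $\Phi_n=\tilde\sw_n+O(1/n)$.

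Suppose that, for some $R<\infty$,
\begin{equation}\label{eq:cone}
\sv_k\ne0\quad\text{and}\quad|\su_k|\le R|\sv_k|\qquad\text{for all }k .
\end{equation}
For large $k$ we then have $|\sw_k|\ge|\sv_k|/2>0$, and $\tilde\sw_{k+1}/\tilde\sw_k=1+O(k^{-1-\beta})$ by \eqref{eq:tilde}. Thus \eqref{eq:cone} implies $\Phi(z)\ne0$.

If $z\in[0,\lambda]$, then $\su_k\ge0$ and $\sv_{k+1}\ge(1-\gamma_{k+1})\sv_k>0$. Hence
\[
\frac{\su_{k+1}}{\sv_{k+1}}\le\frac{\lambda\,\su_k/\sv_k+1}{1-\gamma_{k+1}},
\]
and \eqref{eq:cone} follows because $\gamma_k\to0$.

Finally, let $|z|\le\lambda$, $R=2/(1-\lambda)$ and $\gamma_1\le R^{-2}$. If $|\su_k|\le R|\sv_k|$, then
\[
|\su_{k+1}|\le(\lambda R+1)|\sv_k|=(R-1)|\sv_k|,\qquad
|\sv_{k+1}|\ge(1-\gamma_{k+1}R)|\sv_k|\ge(1-R^{-1})|\sv_k| .
\]
So \eqref{eq:cone} holds by induction.
\end{proof}

To deal with negative and complex eigenvalues when $\gamma_1$ is not small, we vary $\gamma_*$.

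\begin{lemma}\label{lem:analytic}
Fix $x_0$, $k_*$ and $z$ with $|z|\le\lambda$. Then $\Phi(z)=0$ for at most countably many $\gamma_*\in(0,k_*)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:Phi}, $\Phi(z)\ne0$ for small $\gamma_*$. It therefore suffices to show that $\gamma_*\mapsto\Phi(z)$ extends holomorphically to a neighborhood of each $g\in(0,k_*)$.

For complex $\gamma_*$, define linear functionals $u_k,v_k$ on $\clb_0$ by \eqref{eq:sys}, with $b_k=\xi_k=0$, $v_0f=f(x_0)$ and $c_k=1-\lambda+u_k(q-\theta_*q)$. They are polynomials in $\gamma_*$ and agree with case (M) when $\gamma_*\in(0,k_*)$. With these $c_k$, each $\Phi_n(z)$ is an entire function of $\gamma_*$. The convergence proof in Lemma \ref{lem:Phi} uses only \eqref{eq:c} and a bound on $|\gamma_*|$. So it is enough to prove \eqref{eq:c} uniformly for complex $\gamma_*$ near $g$.

Fix $\ell\in(0,L)$ and give the dual of $\clb_0$ the equivalent norm
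\[
|w|_*\doteq\sup\big\{e^{\ell t}\lambda^{-i}\|we^{tH}P^i\|:\ t\ge0,\ i=0,1,2,\dots\big\} .
\]
It satisfies $|wP|_*\le\lambda|w|_*$ and $|we^{tH}|_*\le e^{-\ell t}|w|_*$. Let $w_k\doteq v_k+\gamma_ku_kPG$. As in \eqref{eq:w},
\[
w_{k+1}=w_k+\gamma_{k+1}v_k(c_kG-I)+(\gamma_{k+1}-\gamma_k)u_kPG .
\]
Put $y_k\doteq\max\{|w_k|_*,\frac{1-\lambda}2|u_k|_*\}$. Suppose that $|\gamma_*-g|\le\delta$ and $y_k\le\delta$, where $\delta\le1$ is so small that this forces $|c_k|\le1$. We have $c_kG-I=H+O(\delta)$, $|v_k-w_k|_*\le Cy_k/k$, and $I+\gamma_{k+1}H=e^{gH/k}+O(\delta/k+k^{-2})$. Therefore
\[
|w_{k+1}|_*\le\Big(1-\frac{g\ell}{k}+\frac{C\delta}{k}+\frac C{k^2}\Big)y_k,\qquad
\frac{1-\lambda}2|u_{k+1}|_*\le\Big(r+\frac Ck\Big)y_k ,
\]
with $C$ independent of $\delta$. Hence we can fix $\delta>0$ and $k_0$ such that, under these suppositions,
\[
y_{k+1}\le\Big(1-\frac{g\ell}{2k}\Big)y_k\qquad\text{for }k\ge k_0 .
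\]
At $\gamma_*=g$, \eqref{eq:mfrate} provides a $k_1\ge k_0$ with $y_{k_1}<\delta$. By continuity this remains true in a complex neighborhood of $g$. Induction gives $y_k\le Ck^{-g\ell/2}$ throughout that neighborhood, which proves \eqref{eq:c} there.
\end{proof}

We call the parameters \emph{nondegenerate} if $\Phi$ has no zero on $\Sigma$. There are only countably many triples $(x_0,k_*,z)$ with $z\in\Sigma$. By the last two lemmas, the parameters are thus nondegenerate in each of the three cases of Theorem \ref{thm:sharp}(b).

By \eqref{eq:cauchy}, $\Phi_n(P)\to\Phi(P)$ on $\clb_0$, and the limit is invertible for nondegenerate parameters. Combining \eqref{eq:bias} with \eqref{eq:L0}, we obtain for large $n$
\begin{equation}\label{eq:exact}
\|\bar\theta_n-\theta_*\|\le Cn^{-\gamma_*L_0}(\log n)^{m_0},\qquad\text{with $\asymp$ for nondegenerate parameters}.
\end{equation}

\subsection{Small step sizes}

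\begin{lemma}\label{lem:small}
If the parameters are nondegenerate and $\gamma_*L\le1/2$, then $\{S_n\}$ is not tight, whatever the sequence $\{a(n)\}$.
\end{lemma}

\begin{proof}
Choose $\mu\in\Sigma$ with $\re H(\mu)=-L$, and a nonzero $f\in\clb_0$ with $Pf=\mu f$. From \eqref{eq:V},
\begin{equation}\label{eq:diverge}
V_T(\re f)+V_T(\im f)=\frac{1-|\mu|^2}{|1-\mu|^2}\,\theta_*(|f|^2)\int_0^Te^{2(\chi-L)t}\,dt .
\end{equation}
Since $\chi\ge L$, this diverges as $T\to\infty$. Replacing $f$ by $if$ if necessary, we may assume that $V_T(\re f)\to\infty$. Write $N=a(n)$. One of the following two cases holds along a subsequence, and we show that $\sigma_n|\theta_nf|\to\infty$ in probability along it.

\emph{Case 1: $f(x_0)\ne0$ and $N\ge n$.} By \eqref{eq:bias}, for large $n$,
\[
|\bar\theta_nf|=n^{-\gamma_*L}|\Phi_n(\mu)f(x_0)|\ge cn^{-1/2}.
\]
Theorem \ref{thm:rate} gives $\|\theta_nf-\bar\theta_nf\|_2=o(n^{-1/2})$. The claim follows because $\sigma_n\ge cn$.

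\emph{Case 2: $f(x_0)=0$ or $N\le n$.} Apply Lemma \ref{lem:lin} to $(\su_k,\sv_k)=(\eta_kf,\theta_kf)$, with $z=\mu$, $\sfb_k=0$ and $\se_k=\xi_kf$. If $f(x_0)=0$, then $\bar\eta_kf=\bar\theta_kf=0$ for all $k$. Hence \eqref{eq:mfrate}--\eqref{eq:poly} give
\[
\|\su_k\|_2+\|W_k\|_2\le C\big(N^{-1/2}+|f(x_0)|k^{-\beta}\big),\qquad\|W_k\|_4\le Ck^{-\beta}.
\]
Fix $T<\infty$ and let $j=j(n,T)$. For $j\le k\le n$ we have $k\asymp n$. Uniformly in these $k$,
\begin{gather*}
\sigma_n\big(\|R_{k+1}\|_2+\gamma_k\|\su_k\|_2\big)\le Cn^{-1/2}+C|f(x_0)|(N/n)^{1/2}n^{-\beta}\to0,\\
N^{1/2}\|m_{k+1}-\se_{k+1}\|_2\le Cn^{-\beta}.
\end{gather*}
By \eqref{eq:lin} and \eqref{eq:burk}, there is an $\clf_j$-measurable variable $\Lambda_n$ such that
\[
\sigma_n\re W_n-\Lambda_n-M_n^T(\re f)\to0\quad\text{in }L^2 .
\]
Proposition \ref{prop:mart} now gives, for every $R>0$,
\[
\limsup_n\PP(\sigma_n|W_n|\le R)\le\frac{2(R+1)}{\sqrt{2\pi V_T(\re f)}} .
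\]
Letting $T\to\infty$ shows that $\sigma_n|W_n|\to\infty$ in probability. The claim follows because $|\theta_nf|\ge c|W_n|-C\gamma_n|\su_n|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

Suppose first that $\gamma_*>(2L)^{-1}$. Put $d_n\doteq\sqrt{a(n)/\gamma_n}\,(\bar\theta_n-\theta_*)$. Since $\theta_*$ has full support, Theorem \ref{thm:uniform} and the Cram\'er--Wold device give
\begin{equation}\label{eq:final}
S_n-d_n\law\cln(0,V).
\end{equation}
Under \eqref{eq:new}, the bound \eqref{eq:exact} shows that $d_n\to0$. This proves (a).

In the setting of (c), $e^{Lt}e^{tH}f\to(\nu_1f)\varphi_1$ as $t\to\infty$ for $f\in\clb_0$, and $\nu_1\Phi(P)f=\Phi(\mu)\nu_1f$. Also $\sqrt{a(n)/\gamma_n}\sim\sqrt{a_*/\gamma_*}\,n^{\gamma_*L}$. Applying \eqref{eq:bias} to $f-\theta_*f$, for each $f\in\clb$, shows that $d_n$ converges to the stated mean. Thus (c) follows from \eqref{eq:final}.

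In (b) the parameters are nondegenerate and $\{S_n\}$ is tight. Lemma \ref{lem:small} gives $\gamma_*>(2L)^{-1}$, so \eqref{eq:final} holds and $\{d_n\}$ is bounded. If $d$ is a limit point of $\{d_n\}$, then $S_n\law\cln(d,V)$ along a subsequence, which forces $d=0$. Hence $d_n\to0$. By the two-sided form of \eqref{eq:exact}, this is the second condition in \eqref{eq:new}. \qed

\appendix
\section{Elementary Estimates}

\begin{lemma}\label{lem:sums}
Let $\delta,s>0$. The following bounds hold for all $n\ge1$.
\begin{enumerate}[(a)]
\item $\sum_{k\le n}\gamma_ke^{-\delta(\tau_n-\tau_k)}\le C$ and $\sum_{k\le n}\gamma_ke^{-\delta\tau_k}\le C$.
\item $\max_{k\le n}e^{\delta\tau_k}k^{-s}\le C(1+e^{\delta\tau_n}n^{-s})$.
\item $\sum_{k\le n}\gamma_ke^{-\delta(\tau_n-\tau_k)}k^{-s}\le Cn^{-\beta}$.
\item In Algorithm II, $\sum_{k<n}k^t\varepsilon_k$ is at most $C(1+n^t)$ for each real $t\ne0$, and at most $C\log(n+1)$ for $t=0$.
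\end{enumerate}
\end{lemma}

\begin{proof}
For (a), compare the sums with $\int_0^\infty e^{-\delta t}dt$. In (b), the sequence $e^{\delta\tau_k}k^{-s}$ is eventually increasing if $\alpha<1$, and is comparable to the monotone sequence $k^{\delta\gamma_*-s}$ if $\alpha=1$. Applying (a) and (b) with $\delta/2$ bounds the sum in (c) by $C(n^{-s}+e^{-\delta\tau_n/2})$, and $\tau_n\ge\gamma_*\log n-C$. For (d), note that $\sum_{m\le k<2m}\varepsilon_k\le\log(N_{2m}/N_m)\le C$, and sum over dyadic blocks.
\end{proof}

\begin{lemma}\label{lem:absorb}
Let $\{A_n\}$ and $\{B_n\}$ be nondecreasing sequences in $[0,\infty)$, and let $\delta_k\ge0$ tend to zero. Suppose that $A_n\le C_0B_n+C_0\max_{k<n}\delta_kA_k$ for all $n\ge0$, an empty maximum being zero. Then $A_n\le CB_n$, where $C$ depends only on $C_0$ and $\{\delta_k\}$.
\end{lemma}

\begin{proof}
Choose $k_0$ such that $C_0\delta_k\le1/2$ for $k\ge k_0$. A finite induction gives $A_n\le C_1B_n$ for $n\le k_0$. For $n>k_0$ we get $A_n\le C_0(1+C_1\sup_k\delta_k)B_n+A_n/2$, and the last term can be moved to the left.
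\end{proof}

\end{document}
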